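\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathfrak A}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Res}{\operatorname{Res}}

\title{Characteristic Killing tensors and solution of the Eisenhart--Benenti problem in the presence of Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Eisenhart and Benenti, a single Killing tensor with simple spectrum and zero Haantjes torsion makes a geodesic flow separable. We determine what replaces this theorem when Jordan blocks are allowed. A $\gl$-regular Killing tensor belongs to a complete system of commuting quadratic integrals if and only if its Haantjes torsion and a second, explicitly given, tensor both vanish. The second condition cannot be dropped for any non-diagonal real Jordan type in dimension $n\ge3$. We also prove that three commuting quadratic integrals in general position always extend to a complete system, in every dimension and with no assumption on the torsion, and we generalise this to arbitrary operator Frobenius algebras.
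\end{abstract}

\section{Introduction}

We study how few quadratic integrals are needed to make a geodesic flow separable. Let $(\mathsf M,g)$ be a smooth connected pseudo-Riemannian manifold of dimension $n\ge 3$. We identify $T\mathsf M$ with $T^*\mathsf M$ and assign to a self-adjoint operator field $A$ the function $F_A(v)=g(Av,v)$. Two such fields are \emph{in involution} if
$$
AB=BA\qquad\mbox{and}\qquad \{F_A,F_B\}=0 .
$$
Killing tensors are the fields in involution with $\Id$. By a \emph{St\"ackel system} we mean an $n$-dimensional real vector space $\K\ni\Id$ of self-adjoint operator fields, pairwise in involution, such that at each point $\K v=T_x\mathsf M$ for some vector $v$. The functions $F_A$, $A\in\K$, then make the geodesic flow Liouville integrable.

In the diagonal case there are two classical ways to recognise separability, both going back to L.~Eisenhart \cite{Eis}. The first starts from all $n$ integrals. E.~Kalnins and W.~Miller \cite{KM} proved that if the operators are simultaneously diagonalisable, then the integrals are those found by P.~St\"ackel \cite{St}; see also \cite{AM}. The second, in the form given to it by S.~Benenti \cite{Ben1,Ben2}, starts from one integral. It says that \emph{a Killing tensor with simple real spectrum and zero Haantjes torsion belongs to a unique St\"ackel system}. Such a tensor is called characteristic. This second criterion produces the remaining integrals instead of assuming them, and it underlies classification results such as \cite{HMS,SV}.

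The first theorem has recently been freed from diagonalisability. A.~Bolsinov, A.~Konyaev and V.~Matveev \cite{BKM} (see also \cite{BKMst}) showed that every St\"ackel system in the above sense is an operator Frobenius algebra whose dual consists of Nijenhuis operators. Its Hamilton--Jacobi equation is then solved by extracting a square root in this algebra.

Our subject is the second theorem. With Jordan blocks, the natural substitute for simple spectrum is $\gl$-regularity, that is, existence of a cyclic vector. So we ask:

\medskip
\noindent\emph{Which $\gl$-regular Killing tensors belong to a St\"ackel system? Is it enough that the Haantjes torsion vanishes?}
\medskip

\noindent We call this the Eisenhart--Benenti problem. We know of no earlier answer when Jordan blocks are present. Recent work on the parallel question for systems of hydrodynamic type suggests a positive one. Integrability of a $\gl$-regular system forces the Haantjes torsion to vanish \cite{AL2}, such operators have been described locally \cite{BKMh}, and conservative systems on cyclic $F$-manifolds are integrable \cite{AL1}.

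For Killing tensors the expected answer turns out to be wrong. In Theorem \ref{t4} we prove that a $\gl$-regular Killing tensor $K$ belongs to a St\"ackel system if and only if its Haantjes torsion and the tensor $\mathcal O_K$ given by \eqref{O} both vanish. The criterion is valid in the smooth category and at points where eigenvalues collide. If $K$ is diagonalisable on a dense set, the second condition follows from the first, and we recover Benenti's theorem. In contrast, Theorem \ref{t5} gives Killing tensors with zero Haantjes torsion that belong to no St\"ackel system, for every non-diagonal $\gl$-regular Jordan type with real spectrum. Lorentzian examples exist in all dimensions $n\ge3$.

Both obstructions disappear as soon as one further integral is known. Corollary \ref{three} states that \emph{if $K$ is $\gl$-regular and $\Id,K,K'$ are in involution and in general position, then they extend to a St\"ackel system}. Thus three integrals give the conclusion for which \cite{KM,BKM} require $n$. This is a special case of Theorem \ref{t3}, which applies to arbitrary Frobenius algebras, including those that contain no $\gl$-regular element.

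The idea we take from \cite{BKM} is to regard each tangent space as a Frobenius algebra, and a quadratic integral as a linear function of the square of the momentum, which lies in the dual of this algebra. In \cite{BKM} the $n$ integrals provide a frame of the algebra, and one passes to the dual frame. Here the frame is unknown. We obtain it as the parallel frame of a connection, characterised by the property that the squaring map turns its horizontal spaces into Lagrangian ones. The two obstructions concern, respectively, the existence and the flatness of this connection.

The paper is organised as follows:
\begin{itemize}
\item Section \ref{s2} contains the algebra. We study multilinear forms on a Frobenius algebra and prove the vanishing theorem that is later applied to the curvature.
\item In Section \ref{s3} we construct the connection and derive its Bianchi identity.
\item In Section \ref{s4} we complete small commuting families to St\"ackel systems.
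\item In Section \ref{s5} we prove the criterion for one Killing tensor and give the counterexamples.
\end{itemize}

\section{Multilinear forms on Frobenius algebras}\label{s2}

Let $V$ be an $n$-dimensional real space with a nondegenerate symmetric form $g$. Let $\A$ be a commutative unital algebra of self-adjoint operators with a cyclic vector $e$, that is, $\A e=V$. Then $a\mapsto ae$ is an isomorphism $\A\to V$, the form $g(ae,be)$ is a Frobenius form on $\A$, and $\A$ is its own centraliser \cite[Theorem 1 and Lemma 2.1]{BKM}.

The $k$-linear forms $\omega(X_1,\dots,X_k)$ on $V$ form a module over $\A^{\otimes k}$. For $a\in\A$ we write $a_i$ for the element that replaces $X_i$ by $aX_i$. (O.~Bogoyavlenskij \cite{Bog} studied the Nijenhuis and Haantjes torsions in such terms.) Let $I_{ij}$ be the ideal generated by all $a_i-a_j$. Since
$$(ab)_i-(ab)_j=a_i(b_i-b_j)+b_j(a_i-a_j),$$
it is enough to let $a$ run over generators of $\A$. We call $\omega$ \emph{$ij$-balanced} if $I_{ij}\omega=0$. We will constantly use the following fact:
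\begin{equation}\label{bal}
\mbox{an $ij$-balanced form is symmetric in $X_i$ and $X_j$.}
\end{equation}
Indeed, in these two arguments $\omega(ae,be)=\omega(abe,e)$.

Since $\A$ is its own centraliser, the balanced bilinear forms are exactly the forms $g(a\,\cdot,\cdot)$, $a\in\A$. So the space $\mathcal E$ of $23$-balanced trilinear forms is identified with $V^*\otimes\A$ by
$$w(X,Y,Z)=g(\theta(X)Y,Z).$$
For a trilinear form $S$ symmetric in its last two arguments, we put $S^{(i)}=S(X_i,X_j,X_k)$, where $\{i,j,k\}=\{1,2,3\}$. If $w\in\mathcal E$, then $w^{(i)}$ is $jk$-balanced.

\begin{Lemma}\label{uniq}
Let $w\in\mathcal E$. If $\sum_i a_iw^{(i)}=0$ for $a=\Id$ and for all $a$ in a generating set of $\A$, then $w=0$.
\end{Lemma}

\begin{proof}
We have
$$
0=(a_1-a_3)w^{(1)}+(a_2-a_3)w^{(2)}=(a_1-a_2)\bigl(w^{(1)}-w^{(2)}\bigr).
$$
So $w^{(1)}-w^{(2)}$ is $12$-balanced. It is also skew in $X_1,X_2$, hence zero by \eqref{bal}. In the same way $w^{(1)}=w^{(3)}$, and therefore $3w=0$.
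\end{proof}

We call a subspace $\U\subset\A$ \emph{ample} if it contains $\Id$, generates $\A$, and satisfies
$$
\U_\C+\mathfrak m_1\mathfrak m_2\mathfrak m_3=\A_\C
$$
for any three, not necessarily distinct, maximal ideals of the complexification $\A_\C$. In algebraic geometry this property is known as $2$-jet ampleness \cite{BS}.

\begin{Ex}\label{example}
Let $\A=\R[K]$ with $K$ $\gl$-regular. Each ideal $\mathfrak m_1\mathfrak m_2\mathfrak m_3$ is generated by a factor of degree at most three of the characteristic polynomial $\chi$. Hence $\Span(\Id,K,\varphi(K))$ is ample if and only if
\begin{equation}\label{gp}
\begin{array}{c}
\mbox{for every cubic factor $q\in\C[t]$ of $\chi$,}\\
\mbox{the remainder of $\varphi$ modulo $q$ has degree two.}
\end{array}
\end{equation}
This holds for $\varphi=t^2$, and so for generic $\varphi$. For a diagonal $K$ it means that no three of the points $(\lambda_i,\varphi(\lambda_i))$ are collinear.

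The algebra $\R[s,t]/(s^p,t^q)$, $p,q\ge3$, has no $\gl$-regular elements. Here the six monomials of degree at most two span an ample subspace, however large $n=pq$ is.
\end{Ex}

\begin{Lemma}\label{interp}
Let $k^1,\dots,k^r$ span an ample subspace $\U$, and let $a\in\A$.
\begin{enumerate}
\item[\rm(a)] There are $c_\alpha\in\A^{\otimes3}$, invariant under permutations of the factors, such that $a_i=\sum_\alpha c_\alpha k^\alpha_i$ for $i=1,2,3$.
\item[\rm(b)] There are $d^\alpha\in\A$ such that $a_1-\sum_\alpha d_2^\alpha k_1^\alpha\in I_{12}^3\subset\A^{\otimes2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We work over $\C$ and take real parts at the end. Let $S$ be a finite-dimensional commutative unital algebra and $\mathfrak I\subset\A\otimes S$ an ideal. Suppose that for every character $\epsilon$ of $S$ the ideal $(\mathrm{id}\otimes\epsilon)\mathfrak I$ contains a product of three maximal ideals. Then Nakayama's lemma for $S$-modules gives
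$$\U\otimes S+\mathfrak I=\A\otimes S.$$
Taking $S=\A$ and $\mathfrak I=I_{12}^3$, we get (b).

For (a), let $S\subset\A^{\otimes3}$ be the algebra of symmetric tensors, and let $\mathfrak I$ be the kernel of the map $a\otimes c\mapsto a_1c$. A character $\epsilon$ of $S$ is the restriction of a product $\mu_1\otimes\mu_2\otimes\mu_3$ of characters of $\A$. Expanding the identity $\prod_i(a_1-a_i)=0$ in elementary symmetric functions of $a_1,a_2,a_3$, we see that $\mathfrak q=(\mathrm{id}\otimes\epsilon)\mathfrak I$ contains $\prod_i(a-\mu_i(a))$ for every $a$.

Consider a local factor of $\A$ with unity $\iota$ and maximal ideal $\mathfrak n$, and suppose that its character occurs $l$ times among the $\mu_i$. Taking $a=\iota+y$ with $y\in\mathfrak n$, we get $y^l(\iota+y)^{3-l}\in\mathfrak q$. By polarisation $\mathfrak n^l\subset\mathfrak q$, where $\mathfrak n^0$ means the whole factor. Hence $\mathfrak q$ contains $\prod_i\ker\mu_i$. This proves (a) for $i=1$, and the other two cases follow by symmetry.
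\end{proof}

\begin{Theorem}\label{t1}
Let $\rho$ be a $4$-linear form that is skew in $X_1,X_2$ and $34$-balanced, and let $\U$ be ample. If
$$
\rho(av,bv,v,v)=0\qquad\mbox{for all $v\in V$ and $a,b\in\U$},
$$
then $\rho=0$.
\end{Theorem}

\begin{proof}
Write $\rho^{ij}=\rho(X_i,X_j,X_k,X_l)$, where $\{i,j,k,l\}=\{1,2,3,4\}$, and use the same notation for other $34$-balanced forms. The form $\rho^{ij}$ is $kl$-balanced. The polarisation of $\rho(av,bv,v,v)$ is a nonzero multiple of
$$
E(a,b)=\sum_{i<j}(a_ib_j-a_jb_i)\rho^{ij}.
$$
So $E(a,b)=0$ for $a,b\in\U$. We will extend this to all $a,b\in\A$.

\begin{Lemma}\label{step1}
$I_{12}I_{13}I_{23}\,\rho=0$.
\end{Lemma}

\begin{proof}
Let $\Delta(a,b,c)$ be the determinant with rows $(a_i,b_i,c_i)$, $i=1,2,3$. For $a,b,c\in\U$ consider the relation
$$c_4E(a,b)+a_4E(b,c)+b_4E(c,a)=0.$$
The coefficient of $\rho^{ij}$ is the determinant with rows $i,j,4$. It vanishes if $j=4$. Otherwise the index $4$ may be replaced by the remaining index, since $\rho^{ij}$ is balanced. We obtain
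$$
\Delta(a,b,c)\bigl(\rho^{12}+\rho^{23}+\rho^{31}\bigr)=0 .
$$
By Lemma \ref{interp}(a), this holds for all $a,b,c\in\A$.

The form $\tau=\Delta(a,b,c)\rho$ is symmetric in $X_1,X_2$ and satisfies $\tau^{12}+\tau^{23}+\tau^{13}=0$. For $d\in\A$, the element $y=d_1-d_4$ annihilates $\tau^{23}$, so $y\tau^{12}=-y\tau^{13}$. The left side is $34$-balanced and the right side is $24$-balanced. Hence both are symmetric in $X_2,X_3$. But exchanging $X_2$ and $X_3$ turns $y\tau^{12}$ into $y\tau^{13}$, so $y\tau^{12}=0$. Thus $\tau$ is $14$-balanced and, by symmetry, $24$-balanced. It is therefore totally symmetric, and $3\tau=0$.

It remains to see that $Q(a,b,c)=(a_1-a_2)(b_1-b_3)(c_2-c_3)$ lies in the ideal generated by the determinants $\Delta$. We have
\begin{align*}
(b_1-b_3)(c_2-c_3)-(c_1-c_3)(b_2-b_3)&=\pm\Delta(\Id,b,c),\\
(a_1-a_2)(b_1-b_3)-(b_1-b_2)(a_1-a_3)&=\pm\Delta(\Id,a,b).
\end{align*}
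So modulo this ideal $Q$ is a symmetric trilinear function of $a,b,c$. It vanishes there, because $Q(a,a,a)=\pm\Delta(\Id,a,a^2)$.
\end{proof}

\begin{Lemma}\label{step2}
Let $J$ be the sum of all the ideals $I_{ij}$. Then $J^3\rho=0$.
\end{Lemma}

\begin{proof}
Fix $a\in\U$ and put $\sigma=(a_2-a_1)\rho$. This form is symmetric in $X_1,X_2$, and $\sum_{i<j}\sigma^{ij}=E(\Id,a)=0$. By Lemma \ref{step1}, $\sigma^{ij}$ is annihilated by $I_{kl}$ and by $I_{ik}I_{jk}$.

Multiply the sum by $y=(b_1-b_3)(c_1-c_4)$, where $b,c\in\A$. The terms $\sigma^{23}$, $\sigma^{24}$ and $\sigma^{34}$ are annihilated. The other three become
\begin{align*}
y\sigma^{12}&=(b_1-b_3)(c_1-c_3)\sigma^{12}=:\kappa,\\
y\sigma^{13}&=(b_1-b_2)(c_1-c_2)\sigma^{13},\\
y\sigma^{14}&=(b_1-b_3)(c_1-c_3)\sigma^{14}.
\end{align*}
The last two are obtained from $\kappa$ by exchanging $X_2$ with $X_3$ and with $X_4$, respectively. Since $\kappa$ is $23$- and $34$-balanced, they both equal $\kappa$. Hence $\kappa=0$, that is, $I_{13}^2\sigma=0$. By symmetry $I_{23}^2\sigma=0$. As $J=I_{13}+I_{23}+I_{34}$, we get $J^2\sigma=0$. Since $\U$ generates $\A$, it follows that
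$$I_{12}J^2\rho=0.$$

Now $J=I_{12}+I_{13}+I_{34}$, so it remains to show that
$$\omega=(b_1-b_3)(c_1-c_3)(d_1-d_3)\rho$$
vanishes for all $b,c,d$. By the relation just proved, $\omega$ is $12$-balanced, and it does not change if the index $1$ is replaced by $2$ in all three factors. The first property makes $\omega$ symmetric in $X_1,X_2$, and the second makes it skew. So $\omega=0$.
\end{proof}

By Lemma \ref{interp}(b), every $a\in\A$ satisfies $a_i\equiv\sum_\alpha d_4^\alpha k_i^\alpha$ modulo $J^3$ for $i=1,\dots,4$. By Lemma \ref{step2}, $J^3$ annihilates all $\rho^{ij}$. So every $E(a,b)$ is a combination of the forms $E(k^\alpha,k^\beta)$ and vanishes. Thus $\rho(av,bv,v,v)=0$ for all $a,b\in\A$. For cyclic $v$ this says that $\rho(\cdot,\cdot,v,v)=0$. Cyclic vectors are dense and $\rho$ is symmetric in $X_3,X_4$, so $\rho=0$.
\end{proof}

\section{The connection defined by commuting integrals}\label{s3}

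In this section $\K_0\ni\Id$ is a finite-dimensional space of self-adjoint operator fields, pairwise in involution. We assume that the algebra $\A_x$ generated by their values has a cyclic vector at every point $x$. These algebras form a smooth bundle $\A$ of rank $n$, and every operator field commuting with $\K_0$ is a section of $\A$.

The $1$-jet at $x$ of a section $A$ consists of its value $a$ and the form
$$
T_A(X,Y,Z)=g\bigl((\nabla_XA)Y,Z\bigr).
$$
Differentiating $AB=BA$, we obtain
\begin{equation}\label{comm}
(b_2-b_3)T_A=(a_2-a_3)T_B .
\end{equation}
The jets with a given value form an affine space over $\mathcal E$. Consequently, a form $T$ defines a jet with value $a$ if and only if it satisfies \eqref{comm}, in place of $T_A$, for all sections $B$.

We choose the sign of the Poisson bracket so that
$$
\{F_A,F_B\}(v)=2T_B(Av,v,v)-2T_A(Bv,v,v).
$$
We say that two jets at $x$ \emph{commute} if this cubic form vanishes on $T_x\mathsf M$. Equivalently,
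\begin{equation}\label{beta}
\beta(A,B):=\sum_{i=1}^3\bigl(a_iT_B^{(i)}-b_iT_A^{(i)}\bigr)=0 .
\end{equation}

\begin{Theorem}\label{t2}
Suppose that at each point of a dense subset of $\mathsf M$ the jets of $\K_0$ lie in a space of pairwise commuting jets whose values form an ample subspace. Then:
\begin{enumerate}
\item[\rm(1)] There is a unique linear connection $\D$ on $\A$ for which the elements of $\K_0$ are parallel and
\begin{equation}\label{lag}
\{F_A,F_B\}(v)=2g\bigl((\D_{Av}B-\D_{Bv}A)v,v\bigr)
\end{equation}
for all sections $A,B$. A section is parallel if and only if it is in involution with $\K_0$.
\item[\rm(2)] The curvature $\Omega$ of $\D$ satisfies
\begin{equation}\label{bianchi}
g\bigl((\Omega(Av,Bv)C+\Omega(Bv,Cv)A+\Omega(Cv,Av)B)v,v\bigr)=0
\end{equation}
for all $A,B,C\in\A_x$ and $v\in T_x\mathsf M$.
\item[\rm(3)] If at some point $\Omega$ annihilates an ample subspace of $\A_x$, then $\Omega=0$ at this point.
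\end{enumerate}
\end{Theorem}

\begin{proof}
At a point of the dense subset, let $(k^\alpha,T_\alpha)$ be a basis of the given space of jets. For $a\in\A_x$ take the coefficients $c_\alpha$ from Lemma \ref{interp}(a) and put
\begin{equation}\label{jet}
T=\sum_\alpha c_\alpha T_\alpha .
\end{equation}
For any section $B$ we have
$$(b_2-b_3)T=\sum_\alpha c_\alpha(k_2^\alpha-k_3^\alpha)T_B=(a_2-a_3)T_B,$$
so $(a,T)$ is a jet. Since the $c_\alpha$ are symmetric, $T^{(i)}=\sum c_\alpha T^{(i)}_\alpha$ for each $i$. Hence the bracket \eqref{beta} of two jets of the form \eqref{jet} is a combination of brackets of the given jets, and vanishes. In particular, these jets commute with the jets of $\K_0$.

For a section $A$, consider the following equations for an $\A$-valued $1$-form $\D A$:
\begin{equation}\label{defD}
2g\bigl((\D_{Kv}A)v,v\bigr)=\{F_K,F_A\}(v),\qquad K\in\K_0,\quad v\in T\mathsf M .
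\end{equation}
By Lemma \ref{uniq}, the left side is an injective bundle map applied to $\D A$. On the dense subset there is a solution, namely the $1$-form corresponding to $T_A-T\in\mathcal E$. The image of an injective bundle map is closed. So there is a unique solution everywhere, and it is smooth. The Leibniz rule for $\D$ follows from that for the Poisson bracket. By construction, $\D A=0$ if and only if $A$ is in involution with $\K_0$.

On the dense subset, both sides of \eqref{lag} vanish for jets of the form \eqref{jet}. They change in the same way when an element of $\mathcal E$ is added to either jet. So \eqref{lag} holds there, and by continuity everywhere. Since \eqref{lag} implies \eqref{defD} whenever $\K_0$ is parallel, the connection is unique. This proves (1).

For (2), choose a local frame $A_j$ with $\D A_j=\sum_k\omega_j^kA_k$ and $\omega_j^k=0$ at $x$. Write $F_j=F_{A_j}$ and $\omega^k_j=\sum_sh^k_{js}\dd x^s$. By \eqref{lag},
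$$
\{F_i,F_j\}=2\sum_k\bigl(\omega_j^k(A_iv)-\omega_i^k(A_jv)\bigr)F_k .
$$
The functions $h^k_{js}$ vanish at $x$, so on $T_x\mathsf M$ we get
$$
\{F_l,\{F_i,F_j\}\}=4\sum_{k,s}\bigl(\dd h^k_{js}(A_lv)\,\dd x^s(A_iv)-\dd h^k_{is}(A_lv)\,\dd x^s(A_jv)\bigr)F_k .
$$
By the Jacobi identity, the cyclic sum of $\sum_k\dd\omega_j^k(A_lv,A_iv)F_k$ over $l,i,j$ is zero. This is \eqref{bianchi}.

For (3), take any $C\in\A_x$ and put
\begin{equation}\label{rho}
\rho(X_1,X_2,X_3,X_4)=g\bigl((\Omega(X_1,X_2)C)X_3,X_4\bigr).
\end{equation}
By \eqref{bianchi}, $\rho(Av,Bv,v,v)=0$ for all $A,B$ in the ample subspace. Theorem \ref{t1} gives $\rho=0$.
\end{proof}

\begin{Remark}\label{square}
Let $\mathsf q(v)\in\A^*_x$ be the functional $A\mapsto F_A(v)$. Under Frobenius duality, $\mathsf q$ is the squaring map $v\mapsto v^2$ of \cite[Section 5]{BKM}, and it is a local diffeomorphism near cyclic vectors. Formula \eqref{lag} says that $\mathsf q$ pulls back the horizontal distribution of the dual connection to a Lagrangian distribution. When $\D$ is flat, the leaves are the square roots of parallel sections of $\A^*$. They form a complete solution of the Hamilton--Jacobi equation.
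\end{Remark}

\section{Completion of commuting families of quadratic integrals}\label{s4}

From now on $\mathsf M$ is simply connected.

\begin{Theorem}\label{t3}
Let $\K_0\ni\Id$ be a finite-dimensional space of self-adjoint operator fields, pairwise in involution. Assume that the algebra $\A_x$ generated by their values has a cyclic vector at every point, and that these values form an ample subspace of $\A_x$ on a dense set. Then:
\begin{enumerate}
\item[\rm(1)] $\K_0$ is contained in exactly one St\"ackel system $\K$. It consists of all self-adjoint operator fields in involution with $\K_0$. In particular, the geodesic flow is Liouville integrable.
\item[\rm(2)] If a function $U$ satisfies $\dd(A^*\dd U)=0$ for all $A\in\K_0$, then it satisfies this equation for all $A\in\K$. The functions $F_A+U_A$, $A\in\K$, where $\dd U_A=A^*\dd U$, Poisson commute.
\end{enumerate}
\end{Theorem}

\begin{proof}
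Theorem \ref{t2} applies. The elements of $\K_0$ are parallel, so $\Omega$ annihilates their values. By statement (3) of that theorem, $\Omega$ vanishes on a dense set, hence everywhere. The parallel sections therefore form an $n$-dimensional space $\K$ that spans every fibre of $\A$. They are in involution by \eqref{lag}, and $\K v=T_x\mathsf M$ for a cyclic $v$. So $\K$ is a St\"ackel system. Every field in involution with $\K_0$ is a parallel section of $\A$, which gives the rest of (1).

For (2), let $A,B\in\K$. Using \eqref{comm}, we rewrite the relation
$$\beta(A,B)-a_3\beta(\Id,B)+b_3\beta(\Id,A)=0$$
as
$$
(a_1-a_2)\bigl(T_B^{(1)}-T_B^{(2)}\bigr)=(b_1-b_2)\bigl(T_A^{(1)}-T_A^{(2)}\bigr).
$$
On the other hand,
$$
\dd(A^*\dd U)=(a_2-a_1)\operatorname{Hess}U+\bigl(T_A^{(1)}-T_A^{(2)}\bigr)(\cdot,\cdot,\operatorname{grad}U).
$$
Hence $(a_1-a_2)\,\dd(B^*\dd U)=(b_1-b_2)\,\dd(A^*\dd U)$. Letting $A$ run over $\K_0$, we see that the $2$-form $\dd(B^*\dd U)$ is balanced. It vanishes by \eqref{bal}. Finally,
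$$\{F_A+U_A,F_B+U_B\}=2\,\dd U(BAv-ABv)=0.\qedhere$$
\end{proof}

Combining Theorem \ref{t3} with Example \ref{example}, we obtain the following.

\begin{Corollary}\label{three}
Let $K$ and $K'$ be Killing tensors in involution, with $K$ $\gl$-regular at every point. Write $K'=\varphi(K)$ pointwise, and assume that \eqref{gp} holds on a dense set. Then $K$ and $K'$ belong to a unique St\"ackel system.
\end{Corollary}

\begin{Remark}
For simple real spectrum, Corollary \ref{three} can also be deduced from Benenti's theorem by a computation in an orthonormal eigenframe. With Jordan blocks this route is closed, by Theorem \ref{t5}.

Once $\K$ is found, the structure theory of \cite[Theorems 5 and 6]{BKM} applies. Locally, the basis dual to a basis of $\K$ consists of commuting Nijenhuis operators $M^i$ with a common conservation law $\alpha$, and Hamilton's principal function satisfies $\dd W=\sqrt{\sum c_iM^{i*}}\,\alpha$.
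\end{Remark}

\section{Characteristic Killing tensors with Jordan blocks}\label{s5}

Let $K$ be a Killing tensor that is $\gl$-regular at every point. We put $\A=\R[K]$ and $T=T_K$, and write $k_i$ for the action of $K$ on the $i$-th argument. The Killing equation is $\sum_i T^{(i)}=0$. The Nijenhuis torsion $\mathcal N_K$ and the Haantjes torsion $\mathcal H_K$ are given by
\begin{align*}
N:=g(\mathcal N_K(X_1,X_2),X_3)&=(k_1-k_3)T^{(1)}-(k_2-k_3)T^{(2)},\\
g(\mathcal H_K(X_1,X_2),X_3)&=(k_1-k_3)(k_2-k_3)N .
\end{align*}
Put $C=\sum_ik_iT^{(i)}$ and
\begin{equation}\label{u}
u(X,Y,Z)=\tfrac13\bigl(C(X,Y,Z)+N(X,Y,Z)+N(X,Z,Y)\bigr).
\end{equation}

\begin{Lemma}\label{haant}
The Haantjes torsion vanishes at $x$ if and only if some jet with value $K(x)^2$ commutes with the jets of $\Id$ and $K$. In this case $u\in\mathcal E$, and the jet is $T_{K^2}+u$.
\end{Lemma}

\begin{proof}
The jets with value $K(x)^2$ are $S=(k_2+k_3)T+w$, $w\in\mathcal E$. Their brackets \eqref{beta} with $\Id$ and $K$ are the totally symmetric forms
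$$
P=\sum_iS^{(i)}=\sum_iw^{(i)}-C,\qquad P'=\sum_i\bigl(k_iS^{(i)}-k_i^2T^{(i)}\bigr).
$$
Substituting $T^{(3)}=-T^{(1)}-T^{(2)}$, we find
\begin{equation}\label{PP}
P'-k_3P=(k_1-k_2)\bigl(w^{(1)}-w^{(2)}-N\bigr).
\end{equation}

Suppose that $P=P'=0$. The form in brackets is then $12$-balanced and skew, so
$$N=w^{(1)}-w^{(2)}.$$
Any form of this kind is annihilated by $(k_1-k_3)(k_2-k_3)$, so $\mathcal H_K=0$. Moreover,
$$3w^{(1)}=\sum_iw^{(i)}+\bigl(w^{(1)}-w^{(2)}\bigr)+\bigl(w^{(1)}-w^{(3)}\bigr)=3u.$$

Conversely, let $\mathcal H_K=0$, that is, $I_{13}I_{23}N=0$. Evaluating $(a_1-a_3)(b_2-b_3)N=0$ at $(e,e,Z)$, with $e$ cyclic, we get
$$
N(ae,be,Z)=N(ae,e,bZ)-N(be,e,aZ).
$$
So $w(X,be,Z)=N(X,e,bZ)$ defines $w\in\mathcal E$ with $N=w^{(1)}-w^{(2)}$. By \eqref{PP}, $P'=k_3P$. By symmetry, $P'=k_iP$ for all $i$, whence $P\in\mathcal E$. Replacing $w$ by $w-\frac13P$ does not change $w^{(1)}-w^{(2)}$ and makes $P$ zero. Then $P'=0$ as well.
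\end{proof}

Assume that $\mathcal H_K=0$. By Lemma \ref{haant}, there are unique smooth $1$-forms $\theta_0,\dots,\theta_{n-1}$ such that
$$
u(X,Y,Z)=\sum_{j=0}^{n-1}\theta_j(X)\,g(K^jY,Z).
$$
We define an operator-valued $2$-form by
\begin{equation}\label{O}
\mathcal O_K=\sum_{j=0}^{n-1}\dd\theta_j\otimes K^j+\sum_{j=2}^{n-1}\,\sum_{l=0}^{n-1}\,\sum_{i=0}^{j-2}(i+1)\,\bigl(\theta_j\wedge(K^*)^{j-2-i}\theta_l\bigr)\otimes K^{i+l}.
\end{equation}
It is computed from $g$ and $K$ by differentiation and algebraic operations alone.

\begin{Theorem}\label{t4}
Let $K$ be a Killing tensor on a simply connected manifold, $\gl$-regular at every point.
\begin{enumerate}
\item[\rm(1)] $K$ belongs to a St\"ackel system if and only if $\mathcal H_K=0$ and $\mathcal O_K=0$. This system is unique.
\item[\rm(2)] If $K$ is diagonalisable over $\C$ on a dense set, then $\mathcal H_K=0$ implies $\mathcal O_K=0$.
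\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\mathcal H_K=0$. By Lemma \ref{haant} and Example \ref{example}, Theorem \ref{t2} applies to $\K_0=\Span(\Id,K)$. We first show that
\begin{equation}\label{curv}
\Omega K^2=-\mathcal O_K.
\end{equation}
Let $f_0+f_1t+f_2t^2$ be the remainder of $t^j$ modulo $(t-k_1)(t-k_2)(t-k_3)$. Its coefficients are symmetric, and $f_2$ is the complete homogeneous polynomial of degree $j-2$ in $k_1,k_2,k_3$. Also,
$$\sum_{p+q=j-1}k_2^pk_3^q=f_1+f_2(k_2+k_3),$$
so $T_{K^j}=f_1T+f_2T_{K^2}$. By \eqref{jet}, the parallel jet with value $K^j$ is $f_1T+f_2(T_{K^2}+u)$. Therefore $\D K^j$ corresponds to
$$
-f_2u=-\sum_{i=0}^{j-2}(i+1)\,k_1^{j-2-i}k_2^{\,i}\,u .
$$
In particular, $\D K^2=-\sum_j\theta_j\otimes K^j$. Its exterior covariant derivative is
$$
\Omega K^2=-\sum_j\bigl(\dd\theta_j\otimes K^j-\theta_j\wedge\D K^j\bigr)=-\mathcal O_K ,
$$
as claimed.

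If $\mathcal O_K=0$, then $\Omega$ annihilates the ample subspace $\Span(\Id,K,K^2)$, and $\D$ is flat by Theorem \ref{t2}(3). As in Theorem \ref{t3}, the parallel sections form the unique St\"ackel system containing $K$.

Conversely, let $K$ belong to a St\"ackel system. Its elements are sections of $\A$ and span every fibre. At any point $x$ one of them has value $K(x)^2$, so $\mathcal H_K=0$ by Lemma \ref{haant}. All of them are parallel, so $\Omega=0$, and $\mathcal O_K=0$ by \eqref{curv}. This proves (1).

For (2), take a point where $K$ has a complex eigenbasis $e_i$ with distinct eigenvalues $\lambda_i$. The form \eqref{rho} is $34$-balanced, so $\rho(X,Y,v,v)=\sum_l\rho_l(X,Y)v_l^2$. Identity \eqref{bianchi} with $A=\Id$ and $B=K$ reads
$$
\sum_{i<j}\sum_l(\lambda_j-\lambda_i)\,\rho_l(e_i,e_j)\,v_iv_jv_l^2=0 .
$$
These monomials are pairwise different, so $\rho=0$. Hence $\Omega$ vanishes on a dense set, and so everywhere.
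\end{proof}

The last step of this proof uses diagonalisability. The next theorem shows that this cannot be avoided.

\begin{Theorem}\label{t5}
Let $n=m_1+\dots+m_s\ge3$, where at least one $m_i$ is greater than $1$. Then near $0\in\R^n$ there exist a real-analytic metric and a Killing tensor $K$ with the following properties:
\begin{enumerate}
\item[\rm(i)] at every point, $K$ has $s$ distinct real eigenvalues, with single Jordan blocks of sizes $m_1,\dots,m_s$;
\item[\rm(ii)] $\mathcal H_K=0$;
\item[\rm(iii)] $K$ does not belong to a St\"ackel system on any neighbourhood of $0$.
\end{enumerate}
For the partitions $(2,1,\dots,1)$ and $(3,1,\dots,1)$ the metric can be chosen Lorentzian.
\end{Theorem}

\begin{proof}
In our examples $\A$ will be a constant algebra of matrices in the coordinates used. This implies (ii). Indeed, $\theta=\dd K$ is then $\A$-valued, and
$$\mathcal N_K(X,Y)=w(X)Y-w(Y)X,\qquad w(X)=\theta(KX)-K\theta(X)\in\A.$$
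As noted in the proof of Lemma \ref{haant}, this gives $\mathcal H_K=0$. For (iii), it suffices to find an element of $\A_0$ that is not the value of any field in involution with $\Id$ and $K$.

\medskip
\noindent\emph{Case 1: some block has size $m\ge3$.} First let $n=m$. Take the algebra $\R[t]/(t^m)$, with points $x=\sum x_it^i$ and the flat metric $g(v,v)=\Res\,t^{-m}v^2$. For $\delta=\delta_1t+\delta_2t^2+\cdots$ define the linear operator
$$
B_\delta v=3\delta v'+(\delta'-m\delta/t)v,\qquad\mbox{so that}\qquad B_{t^j}t^i=(3i+j-m)t^{i+j-1},
$$
where the prime means $\dd/\dd t$. Let $K$ be multiplication by
$$
k(x)=t+B_tx=\sum_i\kappa_it^i,\qquad \kappa_1=1+(4-m)x_1,\quad\kappa_2=(7-m)x_2 .
$$
Since $\kappa_1\neq0$ near the origin, $K$ is a single Jordan block there. The linear part of $K$ is Mokhov's operator, known from the theory of two-dimensional Poisson brackets of hydrodynamic type \cite{Mok,FLS}.

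Sections of $\A$ are multiplications by functions $\mu(x)=\sum\mu_it^i$. With $c=t^{-m}\delta$ we have, for any polynomial $h(t)$,
$$t^{-m}v^2B_\delta(hv)=(chv^3)'+2ch'v^3.$$
Taking residues with $h=1$, we see that every jet with $\dd\mu=B_\delta$ commutes with $\Id$. In particular, $K$ is a Killing tensor. The bracket of $K$ with such a jet is
$$
2\Res\,t^{-m}v^2\bigl(B_\delta(kv)-B_t(\mu v)\bigr)=4\Res\,t^{-m}(\delta k'-t\mu')v^3 ,
$$
and it vanishes for $\delta=t\mu'/k'$. By Lemma \ref{uniq}, a field $\mu$ in involution with $\Id$ and $K$ must therefore satisfy
$$
\dd\mu=B_\delta,\qquad \delta k'=t\mu' .
$$

The second equation gives $\mu_1=\delta_1\kappa_1$ and $2\mu_2=\delta_2\kappa_1+2\delta_1\kappa_2$. The first gives
\begin{align*}
\dd\mu_1&=\delta_1\dd\kappa_1+(2-m)\delta_2\,\dd x_0,\\
\dd\mu_2&\equiv\delta_1\dd\kappa_2+(5-m)\delta_2\,\dd x_1\pmod{\dd x_0}.
\end{align*}
Comparing them, we obtain
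$$
\dd\delta_1=(2-m)\frac{\delta_2}{\kappa_1}\,\dd x_0,\qquad \kappa_1\frac{\partial\delta_2}{\partial x_1}=(6-m)\delta_2 .
$$
The form $\dd\delta_1$ is closed and $m\ne2$, so
$$0=\frac{\partial}{\partial x_1}\Bigl(\frac{\delta_2}{\kappa_1}\Bigr)=\frac{2\delta_2}{\kappa_1^2}.$$
Thus $\delta_2=0$. But the value $\mu=t^2$ at the origin has $\delta_2=2$. This proves (iii) for $n=m$.

If $n>m$, take the product with a flat space carrying a constant self-adjoint operator with the remaining Jordan blocks and distinct nonzero eigenvalues. A section of $\A$ is then block-diagonal. Suppose it is in involution with $\Id$ and $K$. The terms of the brackets that are cubic in the momenta of the first factor show that its first block has the same property on that factor. So (iii) persists.

\medskip
\noindent\emph{Case 2: the largest block has size $2$.} On the plane with coordinates $r,y$ consider the functions
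$$
Q=p_rp_y,\qquad G_1=p_y^2,\qquad G_2=p_y(yp_y-rp_r).
$$
We have $\{Q,G_1\}=\{Q,G_2\}=0$ and $\{G_1,G_2\}=2p_y^3$. A function $aQ+bp_y^2$ commutes with $Q$ if and only if $a_y=b_r=a_r+b_y=0$. This means that it is a constant linear combination of $Q,G_1,G_2$.

Let $Z=\R^{n-2}$ carry a constant metric and a constant self-adjoint operator $K_Z$ with the remaining Jordan blocks. We choose their eigenvalues to be distinct, to include $0$ and to avoid $1$. Denote the corresponding quadratic functions by $H_Z$ and $F_Z$, and let $z\neq0$ be a linear function on $Z$ with $K_Z^*\dd z=0$. Define $g$ and $K$ by
$$
F_\Id=H_Z+Q+G_1+zG_2,\qquad F_K=F_Z+Q .
$$
These functions commute, because $\{F_Z,z\}=0$. Since
$$Q+G_1+zG_2=(1-zr)Q+(1+zy)p_y^2,$$
the metric is nondegenerate near the origin. On the plane, $K$ is a Jordan block with eigenvalue $1/(1-zr)$. So (i) holds.

A section $A$ of $\A$ gives $F_A=G_Z+G$. Here $G=aQ+bp_y^2$, and $G_Z$ corresponds to a polynomial $A_Z$ in $K_Z$, all with variable coefficients. Let $A$ be in involution with $\Id$ and $K$. We sort the terms of the brackets by their degree in $p_r,p_y$.
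\begin{itemize}
\item Degree three in $\{F_K,F_A\}$ gives $G=c_0Q+c_1G_1+c_2G_2$, where the $c_i$ are functions on $Z$. Degree one shows that $G_Z$ does not depend on $r,y$.
\item Degree three in $\{F_\Id,F_A\}$ gives $(c_2-zc_1)\{G_1,G_2\}=0$, so $c_2=zc_1$.
\item Degree two in $\{F_\Id,F_A\}$ gives $\dd c_0=\dd c_1=0$ and $\dd c_2=A_Z^*\dd z$.
\end{itemize}
Hence $A_Z^*\dd z=c_1\dd z$. At the origin $G=c_0Q+c_1p_y^2$, so the value $F_A=p_y^2$ is not attained there. This proves (iii).

Finally, for the two partitions named in the theorem the extra flat factor can be taken Euclidean, which gives a Lorentzian metric.
\end{proof}

\begin{Remark}
Ampleness in Theorem \ref{t3} cannot be replaced by a count of integrals. In Case 2, let $A_Z\in\R[K_Z]$ be constant, with $A_Z^*\dd z=c_1\dd z$. The functions $G_Z+c_0Q+c_1(G_1+zG_2)$ Poisson commute and form a space of dimension $n-1$. The corresponding Killing tensors generate $\A$, yet they cannot be completed to a St\"ackel system.
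\end{Remark}

\begin{Remark}
Theorem \ref{t5} is a statement about the tensor $K$, and does not assert that the geodesic flow is non-integrable. In Case 1 the metric is flat. So a Killing tensor with zero Haantjes torsion can fail to be characteristic even in three-dimensional Minkowski space.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AM} S.~I. Agafonov and V.~S. Matveev, Integrable geodesic flows with simultaneously diagonalisable quadratic integrals, \emph{Arnold Math. J.} 11 (2025), no.~4, 1--9.

\bibitem{AL1} A. Arsie and P. Lorenzoni, Cyclic F-manifolds, distinguished connections and integrability, arXiv:2605.25277.

\bibitem{AL2} A. Arsie and P. Lorenzoni, Haantjes torsion and integrability: a proof of Bolsinov--Konyaev--Matveev's conjecture, arXiv:2607.29373.

\bibitem{BS} M.~C. Beltrametti and A.~J. Sommese, On $k$-jet ampleness, in \emph{Complex Analysis and Geometry}, Plenum, New York, 1993.

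\bibitem{Ben1} S. Benenti, Orthogonal separable dynamical systems, in \emph{Differential Geometry and its Applications (Opava, 1992)}, Silesian Univ., Opava, 1993, 163--184.

\bibitem{Ben2} S. Benenti, Intrinsic characterization of the variable separation in the Hamilton--Jacobi equation, \emph{J. Math. Phys.} 38 (1997), 6578--6602.

\bibitem{Bog} O.~I. Bogoyavlenskij, General algebraic identities for the Nijenhuis and Haantjes tensors, \emph{Izv. Math.} 68 (2004), 1129--1141.

\bibitem{BKM} A.~V. Bolsinov, A.~Yu. Konyaev and V.~S. Matveev, Duality of operator Frobenius algebras and solution of Eisenhart--St\"ackel problem in the non-diagonal case, arXiv:2604.03195.

\bibitem{BKMh} A.~V. Bolsinov, A.~Yu. Konyaev and V.~S. Matveev, Local description of gl-regular Haantjes operators, arXiv:2606.04985.

\bibitem{BKMst} A.~V. Bolsinov, A.~Yu. Konyaev and V.~S. Matveev, St\"ackel problem for non-diagonal Killing tensors: Yano--Patterson lifts, algebra of strong symmetries and quadratic in momenta integrals, arXiv:2512.17609.

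\bibitem{Eis} L.~P. Eisenhart, Separable systems of St\"ackel, \emph{Ann. of Math. (2)} 35 (1934), 284--305.

\bibitem{FLS} E.~V. Ferapontov, P. Lorenzoni and A. Savoldi, Hamiltonian operators of Dubrovin--Novikov type in 2D, \emph{Lett. Math. Phys.} 105 (2015), 341--377.

\bibitem{HMS} J.~T. Horwood, R.~G. McLenaghan and R.~G. Smirnov, Invariant classification of orthogonally separable Hamiltonian systems in Euclidean space, \emph{Comm. Math. Phys.} 259 (2005), 679--709.

\bibitem{KM} E.~G. Kalnins and W. Miller, Jr., Killing tensors and variable separation for Hamilton--Jacobi and Helmholtz equations, \emph{SIAM J. Math. Anal.} 11 (1980), 1011--1026.

\bibitem{Mok} O.~I. Mokhov, The classification of nonsingular multidimensional Dubrovin--Novikov brackets, \emph{Funct. Anal. Appl.} 42 (2008), 33--44.

\bibitem{SV} K. Sch\"obel and A.~P. Veselov, Separation coordinates, moduli spaces and Stasheff polytopes, \emph{Comm. Math. Phys.} 337 (2015), 1255--1274.

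\bibitem{St} P. St\"ackel, \emph{Die Integration der Hamilton--Jacobischen Differentialgleichung mittelst Separation der Variablen}, Habilitationsschrift, Halle, 1891.

\end{thebibliography}
\end{document}
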